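# Quadratic convergence for semidefinite and second-order cone programming without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an interior-point method that converges quadratically on every semidefinite program (SDP) and every second-order cone program (SOCP) that has a KKT point. It needs no strict complementarity, nondegeneracy, uniqueness or error bound, and it has no instance-dependent parameter. It keeps the classical $O(\sqrt n\log(1/\varepsilon))$ bound on Newton steps, and eventually each doubling of the number of correct digits costs $n^{O(1)}$ operations. The proof shows that every semidefinite central path is asymptotically self-similar, and that the self-similarity is a nonsingular solution of a system of polynomial size. A second method converges superlinearly for every self-concordant barrier definable in an o-minimal structure. On SDPs of fixed size it needs $O(\log\log(1/\varepsilon))$ Newton steps, uniformly in the data.

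## 1. Introduction

### 1.1 Setting

Let $F$ be a $\nu$-self-concordant barrier on an open convex set $\Omega\subset\mathbb R^m$, with Hessian $H\succ0$. We minimize $c^Tx$ over $\overline\Omega$, where $c\ne0$. Write $\|\cdot\|_x$ for the norm defined by $H(x)$ and $\|\cdot\|_x^*$ for its dual. The central path and the Newton decrement are
$$x(\mu)=\operatorname{argmin}\,\{c^Tx/\mu+F(x)\},\qquad \lambda(x,\mu)=\|c/\mu+\nabla F(x)\|_x^* .$$
As usual, we assume a *starting point* with $\lambda(x,1)\le 1/16$, after rescaling $c$. Its existence implies that the central path exists and that the sublevel sets of $c^Tx$ on $\overline\Omega$ are compact. Let $p^*$ be the optimal value. Corollary 2 removes the assumption for SDP and SOCP.

The *SDP case* is
$$\min\{c^Tx:\ S(x)=A_0+\textstyle\sum_{l=1}^m x_lA_l\succeq0\},\qquad F=-\log\det S,\quad \nu=n. \tag{1}$$
Here the $A_l$ are symmetric $n\times n$ matrices and $A_1,\dots,A_m$ are linearly independent. An *operation* is an exact real arithmetic operation, comparison or square root. Throughout, $\varepsilon\le1/4$.

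### 1.2 Previous results

Luo and Wächter [1] sought a conic solver that converges globally, accepts warm starts and finishes quadratically. Their SQP method for SOCP has a quadratic rate under nondegeneracy and strict complementarity. They also report benchmark families on which these assumptions fail and their fast step is often rejected.

For linear programming, quadratic convergence needs no such assumptions [2]. Beyond polyhedral cones, the best results I know are as follows.

- Interior-point methods for SDP converge superlinearly under strict complementarity [3, 4]. Nesterov and Tunçel [5] treat hyperbolicity cones, assuming a sharp optimum and a further boundedness condition.
- Newton-type methods can dispense with strict complementarity under nondegeneracy [6, 7], or under second-order conditions and constraint qualifications [8].
- Basu and Mohammad-Nezhad showed that the SDP central path converges at rate $O(\mu^{1/\gamma})$ with $\gamma=2^{O(m+n^2)}$ [9]. They also showed that it is analytic in $\mu^{1/\rho}$ at $0$ for some $\rho\le2^{O(m^2+n^2m+n^4)}$ [10].
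- Mohammad-Nezhad, Sampourmahani and Terlaky [11] recently obtained Q-order $(p+1)/\rho$ for SDP without strict complementarity. Their theorem needs a valid exponent $\rho$, a predictor of order $p\ge\rho$, and an additional "uniform predictor regularity" hypothesis.
- Renegar's general algebraic algorithms [12] depend on the accuracy through $\log\log(1/\varepsilon)$, but with a factor exponential in the dimension.

The exponent $\rho$ can be exponentially large. Consider $\min\{x_m: x_{l+1}\ge x_l^2,\ l<m\}$, an SDP of order $n=2m-2$. Scaling shows that $x_l(\mu)=\mu^{2^{l-m}}x_l(1)$, and $x_2(1)>0$. Hence
$$\rho\ge2^{n/2-1}. \tag{2}$$
So a predictor of order $p\ge\rho$ does not have polynomial cost.

### 1.3 New results

**Theorem 1.** *Algorithm 1, applied to any SDP (1) with a starting point, produces strictly feasible points $x_k$ with $\lambda(x_k,\mu_k)\le\mu_k/16$, where $\mu_k=2^{-2^k}$. It uses Newton steps and extrapolations. The main work in an extrapolation is $2n+2$ linear least-squares problems, each with $O(mn^2)$ equations and $O(m^2+n^2)$ unknowns.*

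1. *It reaches $\mu_k\le\varepsilon$ with $O(\sqrt n\log(1/\varepsilon))$ Newton steps and $O(\log\log(1/\varepsilon))$ extrapolations. These constants are absolute.*
2. *For all large $k$, iteration $k$ consists of one extrapolation and at most $2n+2$ Newton steps.*
3. *We have $c^Tx_{k+1}-p^*=O((c^Tx_k-p^*)^2)$ and $\|x_k-x^*\|=O(\mu_k^{3^{-n}})$, where $x^*$ is the limit of the central path.*

*In particular, distance $\varepsilon$ from $x^*$ is reached in $K+n^{O(1)}\log\log(1/\varepsilon)$ operations. Only the additive term $K$ depends on the instance.*

The substance is part 2. The order $\log\log(1/\varepsilon)$ is optimal (Section 7).

**Corollary 2.** *For every SDP and every SOCP that has a KKT point, one can compute a sequence converging R-quadratically to a KKT point, with polynomially many operations in all but finitely many iterations. No starting point or Slater condition is needed.*

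The proof also improves the bounds of [9, 10].

**Theorem 3.** *The primal and dual central paths of (1) are analytic in $\mu^{1/q}$ at $0$, for some integer $q\le3^n$.*

By (2), this is optimal up to the base of the exponential.

The last theorem concerns general barriers. An *evaluation* is one computation of $\nabla F$ and $H$, together with a membership test for $\Omega$.

**Theorem 4.** *Algorithm 2 reaches $\mu\le\varepsilon$ with $O(\sqrt\nu\log(1/\varepsilon)+\log m)$ evaluations. Let $\mu_k$ be its successive parameter values.*

1. *If $\nabla F$ is definable in an o-minimal expansion of the real field, then $\mu_{k+1}/\mu_k\to0$. The long-run average number of evaluations per step is bounded by an absolute constant.*
2. *If $\nabla F$ is semialgebraic, then $\mu_{k+1}\le\mu_k^{1+\gamma}$ for some $\gamma>0$ and all large $k$.*
3. *If $(\Omega,\nabla F,c)$ ranges over a semialgebraic family with fixed $m$ and $\nu$, then $K\log\log(1/\varepsilon)$ evaluations suffice, where $K$ depends only on the family.*

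Part 1 covers the standard barriers for exponential and power cones. Part 2 covers all hyperbolic programs. Part 3 applies to all SDPs or SOCPs of given dimensions, with no condition number. It yields a warm-start bound (Corollary 11).

**Ideas and credit.** Self-concordance bounds the logarithmic derivative of the Cholesky factors along the central path. Semialgebraicity then forces the path to approach an orbit of a one-parameter group of affine maps, and we extrapolate along that orbit. For SDP the group can be computed by Gauss–Newton iteration, because a problem with a center has no unipotent symmetry.

The use of tame geometry for central paths goes back to [13, 14]. Proposition 8(b) is analogous to Levelt's normal form for regular singular differential equations. Proposition 8(d) is modelled on the rigidity of destabilizing flags in geometric invariant theory (Kempf, Kirwan). Section 5 uses the standard self-dual embedding idea [15].

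## 2. Preliminaries

Put $e(x,\mu)=\|x-x(\mu)\|_{x(\mu)}$ and $\theta=(1+1/(10\sqrt\nu))^{-1}$. Matrix norms are spectral unless marked. We use these standard facts [16].

**(F1)** If $r=\|y-x\|_x<1$, then $y\in\Omega$ and $(1-r)^2H(x)\preceq H(y)\preceq(1-r)^{-2}H(x)$. In the SDP case, also $(1-r)S(x)\preceq S(y)\preceq(1+r)S(x)$.

**(F2)** If $\lambda\le1/4$, then $e\le2\lambda$, and a Newton step gives decrement at most $2\lambda^2$. If $e\le1/4$, then $\lambda\le2e$. These statements also hold for $c=0$, where $\lambda\le 1/4$ implies that $F$ has a minimizer.

**(F3)** We have $c^Tx(\mu)-p^*\le\nu\mu$ and $\|\mu x'(\mu)\|_{x(\mu)}=\|c/\mu\|^*_{x(\mu)}\le\sqrt\nu$. Moreover $\lambda(x,\mu')\le1.1\lambda(x,\mu)+0.1$ for $\theta\mu\le\mu'\le\mu$, and $\|x(\theta\mu)-x(\mu)\|_{x(\mu)}\le1/9$.

A *short step* replaces $\mu$ by $\theta\mu$, or by a target value in $[\theta\mu,\mu]$, and takes one Newton step. It preserves $\lambda\le1/16$.

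We also use the Tarski–Seidenberg theorem and the following facts [17].

**(S1)** As $\mu\downarrow0$, a semialgebraic function is either eventually zero or asymptotic to $a\mu^r$, with $a\neq0$ and $r\in\mathbb Q$. A bounded function definable in an o-minimal structure has a limit.

**(S2)** In a semialgebraic family of subsets of $\mathbb R$, the number of connected components is bounded. In a semialgebraic family of univariate functions, the number of monotone pieces is bounded.

The first lemma shows that rates for $\mu$ are also rates for the objective error.

**Lemma 5.** *If $\lambda(x,\mu)\le1/16$ and $\mu$ is small enough, then $\mu/8\le c^Tx-p^*\le2\nu\mu$.*

*Proof.* The upper bound holds for every $\mu$, by (F2) and (F3). By (F2) with $c=0$, the points with $\|\nabla F(x)\|_x^*\le1/4$ lie in a compact subset of $\Omega$. There $c^Tx-p^*$ is bounded away from zero. Hence $\|\nabla F(x)\|_x^*>1/4$ when $\mu$ is small. Then (F1) gives $c^Tx-p^*\ge\|c\|_x^*\ge\mu(1/4-1/16)$. ∎

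Let $P(x)$ be the lower triangular Cholesky factor of $H(x)^{-1}$. In the SDP case, let $U(x)$ be that of $S(x)^{-1}$. Thus $P^THP=I$ and $U^TSU=I$. Define the *frames*
$$Z(x)=\begin{pmatrix}1&0\\x&P(x)\end{pmatrix},\qquad g(x)=\operatorname{diag}(U(x),Z(x)).$$
For any matrix of either shape, the vector in the position of $x$ is called its *base point*.

**Lemma 6.** *If $r=\|y-x\|_x\le1/4$, then*
$$\|Z(x)^{-1}Z(y)-I\|\le4\sqrt m\,r,\qquad \|(Z(x)^{-1}Z(y))^{\pm1}\|\le\frac{1+r}{1-r}.$$
*In the SDP case, also $\|U(x)^{-1}U(y)-I\|\le4\sqrt n\,r$.*

*Proof.* The base point of $Z(x)^{-1}Z(y)$ has norm $r$. The block $M=P(x)^{-1}P(y)$ is lower triangular with positive diagonal. By (F1), its singular values lie in $[1-r,(1-r)^{-1}]$. This gives the second bound, and also $\|M-M^{-T}\|\le7r/3$.

Since $M^{-T}$ is upper triangular and $|M_{ii}-1|\le|M_{ii}-M_{ii}^{-1}|$,
$$\|M-I\|_F\le\|M-M^{-T}\|_F\le\tfrac73\sqrt m\,r.$$
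This gives the first bound. The same argument applies to $U$. ∎

## 3. Self-similarity and rigidity of the semidefinite central path

In this section and the next, implied constants may depend on the instance.

### 3.1 Changes of coordinates

Let $T=(A_0,\dots,A_m;c)$ denote the data, and put $T_\mu=(A_0,\dots,A_m;c/\mu)$. Let $\mathcal G$ be the group of matrices
$$g=\operatorname{diag}\left(U,\begin{pmatrix}1&0\\x&P\end{pmatrix}\right),\qquad U,P\text{ invertible}.$$
Define $T\cdot g$ to be the data with pencil $u\mapsto U^TS(x+Pu)U$ and objective $P^Tc$. This is a right action. It is linear in $T$, polynomial in $g$, and commutes with $T\mapsto T_\mu$. For $\xi$ in the Lie algebra of $\mathcal G$, put
$$T*\xi=\frac{d}{ds}\Big|_{s=0}T\cdot\exp(s\xi).$$
This expression is bilinear in $T$ and $\xi$.

Call data *normalized* if
$$A_0=I,\qquad \operatorname{tr}(A_kA_l)=\delta_{kl},\qquad c_l=\operatorname{tr}A_l\qquad(1\le k,l\le m).$$
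Equivalently, $S(0)=I$, and $f(u)=c^Tu-\log\det S(u)$ has its minimum at $0$ with Hessian $I$. Normalized data form a compact set, and $T_\mu\cdot g(x(\mu))$ is normalized for every $\mu>0$.

**Lemma 7.** *Suppose $T\cdot B$ is normalized for some lower triangular $B\in\mathcal G$. If $\xi$ is a lower triangular element of the Lie algebra with $T*\xi=0$, then $\xi=0$.*

*Proof.* Replacing $(T,\xi)$ by $(T\cdot B,B^{-1}\xi B)$, we may assume that $T$ is normalized. Suppose $T\cdot g=T$. Then $f(x+Pu)-f(u)$ is constant. The minimizer of $f$ is unique, so $x=0$. Comparing pencils and Hessians at $0$ gives $U^TU=I$ and $P^TP=I$. Thus every $g$ fixing $T$ is orthogonal.

If $T*\xi=0$, then $\exp(s\xi)$ fixes $T$ for all $s$. So $\xi$ is skew-symmetric. Being triangular, it is zero. ∎

### 3.2 Orderings and weights

Write $g(x)=N(x)D(x)$, with $N$ unit lower triangular and $D$ diagonal. These factors depend on the *ordering* of the variables and of the rows and columns of $S$.

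An ordering is *pivoted at $x$* if, in both $U(x)$ and $P(x)$, the diagonal is nonincreasing and each diagonal entry has the largest absolute value in its column. Cholesky factorization with diagonal pivoting finds such an ordering.

An ordering is *admissible* if, for arbitrarily small $\mu$, it is pivoted at some $x$ with $\lambda(x,\mu)\le\mu/16$. There are finitely many orderings, so an admissible one exists.

Consider a diagonal matrix $W=\operatorname{diag}(w_1,\dots,w_n;\omega_0,\dots,\omega_m)$ with $\omega_0=0$. We write $W_\alpha$ for a general diagonal entry. Index pairs $(\alpha,\beta)$ always lie in the same block. Assign *weights* to the data coordinates by
$$\operatorname{wt}((A_l)_{ij})=w_i+w_j+\omega_l,\qquad \operatorname{wt}(c_l)=\omega_l-1.$$
The map $T'\mapsto T'_\mu\cdot\mu^W$ multiplies each coordinate by $\mu^{\operatorname{wt}}$.

Let $\mathcal I$ be the set of coordinates of negative weight. Let $\mathfrak n$ be the space of matrices supported on the positions $(\alpha,\beta)$ with $W_\alpha>W_\beta$. It is nilpotent and closed under products, so $I+\mathfrak n$ is a group.

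**Proposition 8.** *Fix an admissible ordering. There are a unit lower triangular $C\in\mathcal G$, a diagonal $W$, and a positive integer $q\le3^n$ with the following properties.*

*(a) The matrix $qW$ is integral, $W$ is nondecreasing in each block, $-\frac12\le w_i\le0$, and $0=\omega_0\le\omega_l\le1$.*

*(b) We have $g(x(\mu))=C\mu^WB(\mu)$, where $B$ is lower triangular and analytic in $\mu^{1/q}$ at $0$, with $B(0)$ invertible. Also $N(x(\mu))=C+O(\mu^{1/q})$.*

*(c) $(T\cdot C)_{\mathcal I}=0$.*

*(d) The linear map $\xi\mapsto((T\cdot C)*\xi)_{\mathcal I}$ is injective on $\mathfrak n$.*

Parts (c) and (d) say that $\xi=0$ is a solution of $(T\cdot C(I+\xi))_{\mathcal I}=0$ with injective Jacobian, however degenerate the SDP is.

*Proof.* Abbreviate $g(x(\mu))$ by $g(\mu)$, and likewise for the other matrices. All are smooth semialgebraic functions of $\mu\in(0,1]$.

**Step 1: the exponents.** The path lies in a compact sublevel set. For a unit vector $u$, both points $x(\mu)\pm P(\mu)u$ lie in $\overline\Omega$, and one of them lies in that sublevel set. So $P(\mu)$ and $S(\mu)$ are bounded. Centrality gives
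$$\operatorname{tr}(\mu S(\mu)^{-1}S(1))=n\mu+c^T(x(1)-x(\mu)).$$
Hence $S(\mu)^{-1}=O(\mu^{-1})$ and $H(\mu)=O(\mu^{-2})$.

The diagonal entries of a Cholesky factor lie between its extreme singular values. By (S1), there is a rational diagonal $W$, in the ranges stated in (a), such that $\mu^{-W}D(\mu)$ has a positive diagonal limit.

**Step 2: $N(\mu)$ converges.** Suppose the ordering is pivoted at $x$ and $\lambda(x,\mu)\le\mu/16$. Then $N(x)$ is bounded, and so are the ratios $D_\alpha(x)/D_\beta(x)$ for $\alpha>\beta$. For the first column of the second block, this uses the boundedness of $x$ and $P(x)$.

By Lemma 6, the lower triangular matrix $E=g(x)^{-1}g(\mu)$ is $I+O(\mu)$. Therefore $D(\mu)=D(x)\operatorname{diag}(E)$ and
$$N(\mu)=N(x)\,[D(x)ED(x)^{-1}]\operatorname{diag}(E)^{-1}=N(x)(I+O(\mu)). \tag{3}$$
So $N(\mu)$ and the ratios $D_\alpha(\mu)/D_\beta(\mu)$, $\alpha>\beta$, are bounded along a sequence $\mu\to0$. By (S1), $N(\mu)$ has a limit $C$, and $W$ is nondecreasing in each block.

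**Step 3: $B(\mu)$ converges.** By Lemma 6 and (F3), $g^{-1}\mu g'$ is bounded. Its strictly lower triangular part is $D^{-1}LD$, where $L=N^{-1}\mu N'$. Thus $L_{\alpha\beta}=O(\mu^{W_\alpha-W_\beta})$.

Put $M=C^{-1}N$, so that $M\to I$ and $\mu M'=ML$. We claim that
$$M_{\alpha\beta}=O(\mu^{W_\alpha-W_\beta})\qquad(\alpha\ge\beta).$$
This is clear if $W_\alpha=W_\beta$. Otherwise, induction on $\alpha-\beta$ gives
$$\mu M'_{\alpha\beta}=\sum_{\beta<\sigma\le\alpha}M_{\alpha\sigma}L_{\sigma\beta}=O(\mu^{W_\alpha-W_\beta}).$$
The exponent is positive and $M_{\alpha\beta}\to0$, so integrating from $0$ proves the claim.

Consequently $B(\mu):=\mu^{-W}M(\mu)D(\mu)$ is bounded. By (S1) it has a limit $B(0)$, which is lower triangular with positive diagonal.

**Step 4: the limit problem.** We have
$$(T\cdot C)_\mu\cdot\mu^W=(T_\mu\cdot g(\mu))\cdot B(\mu)^{-1}. \tag{4}$$
The right side is bounded, because normalized data form a compact set. The coordinates of the left side are those of $T\cdot C$ multiplied by $\mu^{\operatorname{wt}}$. This proves (c). It also shows that (4) converges to the weight-zero part $T^0$ of $T\cdot C$, and that $T^0\cdot B(0)$ is normalized. So Lemma 7 applies to $T^0$.

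**Step 5: the denominator.** The exponents satisfy one linear equation $\operatorname{wt}=0$ for each nonzero coordinate of $T^0$. The difference $\xi$ of two solutions is diagonal and satisfies $T^0*\xi=0$. By Lemma 7, the solution is unique.

For $l\ge1$ the matrix $A_l$ of $T^0$ is nonzero, because $\mathcal G$ preserves linear independence of $A_1,\dots,A_m$. So one of the equations reads $\omega_l=-w_i-w_j$. Eliminating every $\omega_l$ leaves a uniquely solvable system for $w\in\mathbb R^n$, with equations of the forms
$$w_i+w_j=0,\qquad w_i+w_j=-1,\qquad w_i+w_j-w_{i'}-w_{j'}=0.$$
Each coefficient row has Euclidean norm at most $\sqrt8<3$. Choose $n$ independent rows and let $q$ be the absolute value of their determinant. Hadamard's inequality gives $q\le3^n$, and Cramer's rule shows that $qW$ is integral. This completes (a).

**Step 6: analyticity.** The data (4) are a polynomial in $z=\mu^{1/q}$ with value $T^0$ at $z=0$. For $T^0$, the function $f$ has a minimizer with positive definite Hessian. By the implicit function theorem, the minimizer of $f$ for the data (4), and the frame at that minimizer, are analytic in $z$ near $0$.

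That frame is $B(\mu)$, since $B(\mu)$ is lower triangular with positive diagonal and normalizes (4). Finally, $N(\mu)=C\mu^WB\operatorname{diag}(B)^{-1}\mu^{-W}$ is meromorphic in $z$ and tends to $C$. Hence it equals $C+O(z)$. This proves (b).

**Step 7: rigidity.** Let $0\neq\xi\in\mathfrak n$. Write $\xi=\sum_{\gamma>0}\xi_\gamma$, where $\xi_\gamma$ is supported on the positions with $W_\alpha-W_\beta=\gamma$. Since $\mu^{-W}\xi_\gamma\mu^W=\mu^{-\gamma}\xi_\gamma$, the map $T'\mapsto T'*\xi_\gamma$ lowers weights by exactly $\gamma$.

Take the largest $\gamma$ with $\xi_\gamma\ne0$. By (c), $T\cdot C$ has only nonnegative weights. So the component of $(T\cdot C)*\xi$ of weight $-\gamma$ is $T^0*\xi_\gamma$. This is nonzero by Lemma 7, which proves (d). ∎

**Proof of Theorem 3.** The point $x(\mu)$ is the base point of $C\mu^WB(\mu)$, and the dual central point is $\mu U(\mu)U(\mu)^T$. Both are meromorphic in $\mu^{1/q}$ by (a) and (b), and bounded by Step 1. Hence both are analytic. ∎

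## 4. The quadratically convergent method

Proposition 8 suggests approximating the frame at $\mu^2$ by $C\mu^WC^{-1}g(x(\mu))$. A rough estimate of $\mu^W$ suffices, but $C$ is needed to high accuracy in the directions $\mathfrak n$. Part (d) lets us compute it.

**Algorithm 1.** Obtain $x_0$ and $x_1$ from the starting point by short steps and Newton steps. For $k\ge1$, put $\mu=\mu_k$ and proceed as follows.

1. Choose an ordering pivoted at $x_k$. In this ordering compute $\Theta=(D(x_k)D(x_{k-1})^{-1})^2$.
2. Let $\widehat{\mathcal I}$ be the set of coordinates that the map $T'\mapsto T'_\mu\cdot\Theta$ multiplies by more than $2$. Let $\widehat{\mathfrak n}$ be the space of matrices supported on the positions $\alpha>\beta$ with $\Theta_\alpha<\Theta_\beta/2$.
3. Set $N=N(x_k)$. Repeat $2n+2$ times: find the least-norm minimizer $\xi\in\widehat{\mathfrak n}$ of
$$\big\|\big(T\cdot N+(T\cdot N)*\xi\big)_{\widehat{\mathcal I}}\big\|_2,$$
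and replace $N$ by $N(I+\xi)$.
4. Let $\hat x$ be the base point of $\hat g=N\Theta N^{-1}g(x_k)$.
5. Accept $\hat x$ if $\hat x\in\Omega$ and $\lambda(\hat x,\mu^2)\le1/16$. Otherwise obtain such a point by short steps from $x_k$. Then take Newton steps until $\lambda(\cdot,\mu^2)\le\mu^2/16$. The result is $x_{k+1}$.

Steps 1–4 form the *extrapolation*. They are always defined, because $N$ stays unit lower triangular.

**Proof of Theorem 1.** Step 5 takes $O(\sqrt n\,2^k)$ short steps and $O(k)$ further Newton steps. Summing up to the first $k$ with $\mu_k\le\varepsilon$ proves part 1. Part 3 follows from Lemma 5, Theorem 3, (F2) and the boundedness of $P(x(\mu))$.

For part 2, there are finitely many orderings. It therefore suffices to fix one that is used infinitely often and to consider the large $k$ at which it is used. This ordering is admissible. Take $C,W,B,q$ from Proposition 8, and put $\zeta=\mu^{1/(2q)}$.

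*Identification.* Since $\mu_{k-1}=\mu^{1/2}$, Lemma 6 and Proposition 8(b) give
$$g(x_k)=C\mu^W(B(0)+O(\zeta)),\qquad g(x_{k-1})=C\mu^{W/2}(B(0)+O(\zeta)). \tag{5}$$
All factors are lower triangular. Taking diagonals yields $\Theta=\mu^W(I+O(\zeta))$. Each factor or ratio tested in Step 2 therefore tends to $\infty$, $1$ or $0$, according as its exponent is negative, zero or positive. So $\widehat{\mathcal I}=\mathcal I$ and $\widehat{\mathfrak n}=\mathfrak n$ for large $k$.

*A nearby exact solution.* By (3) and Proposition 8(b), $C^{-1}N(x_k)=I+O(\mu^{1/q})$. Let $R$ be the part of this matrix supported on the positions with $W_\alpha=W_\beta$. The remainder lies in $\mathfrak n$. With $N^*=CR$, we can thus write
$$N(x_k)=N^*(I+\eta)^{-1},\qquad \eta\in\mathfrak n,\qquad \|\eta\|+\|R-I\|=O(\mu^{1/q}).$$
Since $R$ commutes with $W$, its action preserves weights. Proposition 8(c) gives $(T\cdot N^*)_{\mathcal I}=0$.

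*Gauss–Newton convergence.* Suppose the current matrix in Step 3 is $N=N^*(I+\eta)^{-1}$, with $\eta\in\mathfrak n$ small. Let $J\xi=((T\cdot N)*\xi)_{\mathcal I}$ for $\xi\in\mathfrak n$. Since $N$ is close to $C$, Proposition 8(d) shows that $J$ is injective with uniformly bounded pseudoinverse. Taylor's formula gives
$$0=(T\cdot N(I+\eta))_{\mathcal I}=(T\cdot N)_{\mathcal I}+J\eta+O(\|\eta\|^2).$$
So the least-squares solution is $\xi=\eta+O(\|\eta\|^2)$. The next error $\eta^+$ satisfies $I+\eta^+=(I+\xi)^{-1}(I+\eta)$. Hence $\eta^+\in\mathfrak n$ and $\|\eta^+\|=O(\|\eta\|^2)$. Because $2^{2n+2}>4q$, Step 3 ends with $\|\eta\|=O(\mu^4)$.

*The predicted point.* Using (5) and $RW=WR$, we obtain
$$\mu^{-2W}C^{-1}\hat g=R\,\big[\mu^{-2W}(I+\eta)^{-1}\mu^{2W}\big]\,\big[\mu^{-W}\Theta\big]\,\big[\mu^{-W}(I+\eta)\mu^{W}\big]\,R^{-1}\,(B(0)+O(\zeta)).$$
Exponents in the same block differ by at most $1$. So the first and third brackets are $I+O(\mu^2)$. The second is $I+O(\zeta)$. The whole product is therefore $B(0)+O(\zeta)$, and
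$$g(x(\mu^2))^{-1}\hat g=B(\mu^2)^{-1}(B(0)+O(\zeta))=I+O(\zeta).$$
The base point of the left side has norm $e(\hat x,\mu^2)$. By (F1) and (F2), $\hat x\in\Omega$ and $\lambda(\hat x,\mu^2)=O(\zeta)$. Thus $\hat x$ is accepted.

After $2n+2$ Newton steps the decrement is $O(\zeta^{2^{2n+2}})=o(\mu^2)$, again because $2^{2n+2}>4q$. This proves part 2. The operation count follows from parts 2 and 3 and $m\le n(n+1)/2$. ∎

## 5. Proof of Corollary 2

A KKT point of (1) is a pair $(x,X)$ with
$$S(x)\succeq0,\qquad X\succeq0,\qquad \operatorname{tr}(A_lX)=c_l\ \ (l\ge1),\qquad \operatorname{tr}(XS(x))=0.$$
Linear dependence among $A_1,\dots,A_m$ can first be removed by linear algebra. Let $\mathcal L$ be the linear space of matrices
$$Y=\operatorname{diag}\big(X,\ \tau A_0+\textstyle\sum_l x_lA_l,\ \tau,\ \kappa\big)$$
of order $n'=2n+2$, subject to $\operatorname{tr}(A_lX)=\tau c_l$ and $\kappa=-\operatorname{tr}(A_0X)-c^Tx$. On $\mathcal L$ we have the identity
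$$\operatorname{tr}\big(X(\tau A_0+\textstyle\sum_l x_lA_l)\big)+\tau\kappa=0. \tag{6}$$
So $\mathcal L$ contains no positive definite matrix. Consider the auxiliary SDP
$$\min\{s:\ \Xi=Y+sI\succeq0,\ Y\in\mathcal L,\ \operatorname{tr}\Xi=n'\}. \tag{7}$$
Since $I\notin\mathcal L$, both $s$ and $Y$ are linear functions of $\Xi$. Parametrizing the affine space of the $\Xi$ puts (7) in the form (1).

Every feasible point has $s\ge0$, since otherwise $Y\succ0$. The point $\Xi=I$ minimizes the barrier and has $s=1$. By (F1), the objective has dual norm at most $1$ there. So $I$ is a starting point for the objective $s/16$.

A KKT point, suitably scaled, gives a feasible $\bar\Xi$ with $s=0$ and $\bar\tau>0$. Thus the optimal value of (7) is $0$. Centrality of $\Xi(\mu)$ and optimality of $\bar\Xi$ give
$$\operatorname{tr}\big(\Xi(\mu)^{-1}(\bar\Xi-\Xi(\mu))\big)\le0.$$
Hence the entry of $\Xi(\mu)$ in the position of $\tau$ is at least $\bar\tau/n'$.

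The limit of the central path therefore has $s=0$ and $\tau>0$. By (6), $(x/\tau,X/\tau)$ is a KKT point there. The map $\Xi\mapsto(x/\tau,X/\tau)$ is smooth near this limit. Applying Theorem 1 to (7) proves the corollary for SDP.

For an SOCP, write linear inequalities as diagonal blocks. Write each constraint $\|\bar y\|\le y_0$ as
$$\begin{pmatrix}y_0&\bar y^T\\ \bar y&y_0I\end{pmatrix}\succeq0.$$
The adjoint of this linear map sends the semidefinite cone onto the second-order cone. So KKT points of the SOCP lift to KKT points of the SDP, and those of the SDP map linearly to those of the SOCP. ∎

## 6. General barriers, uniform bounds and warm starts

The second method computes the triangular affine map from one Dikin ellipsoid to the next, and iterates it.

**Algorithm 2.** Let $j_0$ be the least power of two that is at least $\max(64,\log_2m)$. The state consists of an integer $t$, with $\mu=\theta^t$, a step length $j\ge j_0$, and points $y,z$. When $j>j_0$ we maintain
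$$\lambda(y,\theta^{t-1})\le16^{-j},\qquad\lambda(z,\theta^t)\le16^{-j}. \tag{8}$$
Initially $t=0$, $j=j_0$, and $z$ is the starting point. A *round* is as follows.

- If $j=j_0$, take $j$ short steps from $z$, and let $\hat y,\hat z$ be the last two points. The round succeeds.
- If $j>j_0$, put $\hat G=Z(y)^{-1}Z(z)$. Let $\hat y$ and $\hat z$ be the base points of $Z(z)\hat G^{j-1}$ and $Z(z)\hat G^j$. The round succeeds if both lie in $\Omega$ and
$$\max\{\lambda(\hat y,\theta^{t+j-1}),\ \lambda(\hat z,\theta^{t+j})\}\le2^{-j-1}.$$
- After a success, replace $(t,j)$ by $(t+j,2j)$. Obtain the new $y,z$ by Newton steps from $\hat y,\hat z$ until (8) holds. After a failure, halve $j$.

If $j>j_0$, three Newton steps per point restore (8), by (F2). Such a round costs $O(1)$ evaluations and $O(\log j)$ matrix products. A round with $j=j_0$ costs $O(j_0)$ evaluations.

Define
$$G(\mu)=Z(x(\mu))^{-1}Z(x(\theta\mu)),\qquad\Delta(\mu)=\|G(\mu)-G(\mu/\theta)\|.$$
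By Lemma 6 and (F3), $\|G(\mu)^{\pm1}\|\le5/4$.

**Lemma 9.** *A round succeeds if $\Delta(\theta^\sigma)\le16^{-j}$ for all integers $\sigma\in[t,t+j)$.*

*Proof.* Assume $j>j_0$. Write $Z_\sigma=Z(x(\theta^\sigma))$, $G_\sigma=G(\theta^\sigma)$ and $a=8\sqrt m\,16^{-j}$. By (8), (F2) and Lemma 6, the matrices $E_y=Z_{t-1}^{-1}Z(y)$ and $E_z=Z_t^{-1}Z(z)$ are within $a$ of $I$.

Since $\hat G=E_y^{-1}G_{t-1}E_z$, we get $\|\hat G-G_{t-1}\|\le5a$. Hence $\|\hat G\|\le2$, and $\|\hat G-G_\sigma\|\le5a+j16^{-j}$ for $t\le\sigma<t+j$. For $i\le j$, telescoping gives
$$\|E_z\hat G^i-G_t\cdots G_{t+i-1}\|\le2^j(a+5ja+j^216^{-j})\le49j^2\sqrt m\,8^{-j}.$$
Multiply on the left by $(G_t\cdots G_{t+i-1})^{-1}$, which has norm at most $2^j$. This gives
$$\|Z_{t+i}^{-1}Z(z)\hat G^i-I\|\le49j^2\sqrt m\,4^{-j}\le2^{-j-2}.$$
The last inequality uses $\sqrt m\le2^{j/2}$ and $196j^2\le2^{j/2}$. Take base points for $i=j-1$ and $i=j$, and apply (F1) and (F2). ∎

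**Lemma 10.** *For a family as in Theorem 4(3), there are constants $K_1,K_2$ with the following property. For every member and every $j\ge1$, the set $\{\sigma\in\mathbb R:\Delta(\theta^\sigma)>16^{-j}\}$ is a union of at most $K_1$ intervals, each of length at most $K_2j$.*

*Proof.* The functions $G$ and $\Delta$ are jointly semialgebraic in $\mu$ and the parameters of the family. By (S2), the number of components of $\{\mu>0:\Delta(\mu)>\delta\}$ is bounded, independently of $\delta$ and the member. Also by (S2), the bounded function $G$ has total variation at most some uniform $V$.

If $\Delta>\delta$ on $[a,b]$, then summing $\Delta$ over the points $b\theta^i\in[a,b]$ gives $b/a\le\theta^{-V/\delta}$. Let $\psi(\delta)$ be the supremum of $b/a$ over all such intervals and all members, with value $1$ if there is none. We have shown that $\psi$ is finite. It is nonincreasing, and it is semialgebraic by Tarski–Seidenberg. By (S1), $\psi(\delta)\le\delta^{-K_3}$ on $(0,1/2]$ for some $K_3$. Put $\delta=16^{-j}$ and take logarithms. ∎

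**Proof of Theorem 4.** Failures never outnumber successes. A success advances $t$ by $j$ at a cost of $O(j)$ evaluations, and the last round costs $O(j_0)$. This gives the global bound. Let $j_k$ be the length of the $k$th successful round and $t_k$ the value of $t$ after it. Thus $\mu_k=\theta^{t_k}$.

*Part 1.* The function $G$ is bounded and definable, so $\Delta(\mu)\to0$ by (S1). By Lemma 9, for each fixed $J$, all sufficiently late rounds with $j\le J$ succeed. Hence $j_k\to\infty$, and $\mu_{k+1}/\mu_k=\theta^{j_{k+1}}\to0$. Only finitely many rounds have $j=j_0$, which gives the claim about evaluations.

*Part 2.* By (S1), $\Delta(\mu)$ is bounded near $0$ by a positive power of $\mu$. So there is $b\in(0,1]$ such that all late rounds with $j\le bt$ succeed. For large $k$, either $j_{k+1}=2j_k$, or the length $2j_{k+1}$ has just failed. In the latter case
$$j_{k+1}\ge bt_k/2. \tag{9}$$
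Uninterrupted doubling keeps $t_k-j_{k+1}$ constant, and so also leads to (9).

Once (9) holds, $2j_{k+1}\ge b(t_k+j_{k+1})/2=bt_{k+1}/2$. So (9) holds at the next index in either case. Therefore $\mu_{k+1}\le\mu_k^{1+b/2}$ for all large $k$.

*Part 3.* By Lemmas 9 and 10, a round of length $j$ can fail only when $t$ lies in one of $K_1$ intervals of length at most $(K_2+1)j$. Between two failures of length $j$ there is a success of length $j/2$, which advances $t$ by $j/2$. So each length fails at most $K_1(2K_2+3)$ times.

A length $j>j_0$ occurs only when $t\ge j/2$. Hence only $O(\log\log(1/\varepsilon))$ distinct lengths occur before $\theta^t\le\varepsilon$. The number of successes is at most the number of failures plus the number of distinct lengths. ∎

**Corollary 11 (warm starts).** *Fix an SDP $T$ of the form (1) with a starting point. There is $K_T$ with the following property. Suppose $\mu\le1$, $\lambda(x,\mu)\le1/32$ for $T$, and $\|\widetilde T-T\|\le\mu/K_T$. Then Algorithm 2, started at $(x,\mu)$ on $\widetilde T$, reaches any parameter $\varepsilon\le\mu/4$ within*
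$$\min\{O(\sqrt n\log(\mu/\varepsilon)),\ K_n\log\log(\mu/\varepsilon)\}$$
*evaluations. The constant $K_n$ depends only on $n$.*

The ranks of the optimal solutions, and their degeneracy, may change under the perturbation.

*Proof.* By Step 1 of Proposition 8 and (F1), $x$ and $P(x)$ are bounded and $\|U(x)\|^2=O(1/\mu)$. Hence
$$\widetilde T_\mu\cdot g(x)-T_\mu\cdot g(x)=O(\|\widetilde T-T\|/\mu).$$
The data $T_\mu\cdot g(x)$ lie in the compact set on which $A_0=I$, the matrices $A_1,\dots,A_m$ are orthonormal, and the decrement at $0$ is at most $1/32$. The decrement at $0$ is continuous in the data near this set. So for large $K_T$, the point $x$ is a starting point for $\widetilde T_\mu$. Apply Theorem 4 to the family of all SDPs of this size that have a starting point. ∎

## 7. Optimality and scope

The order $\log\log(1/\varepsilon)$ cannot be improved by algorithms that use our operations and rational constants. The SOCP $\max\{x:x^2\le y,\ y^2\le2x\}$ has value $2^{1/3}$. A number produced by $k$ operations has logarithmic Weil height $2^{O(k)}$, and its degree is a power of two not exceeding $2^k$. It therefore differs from $2^{1/3}$. By Liouville's inequality, the difference is at least $\exp(-2^{O(k)})$.

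All results here are in exact arithmetic. The iteration at which the fast regime of Theorem 1 begins depends on the instance. The constants in Theorem 4(3) are not claimed to be polynomial in the dimension. In particular, the results do not give a polynomial-time algorithm for exact semidefinite feasibility. Numerical stability and practical efficiency are not addressed.
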